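# Blinking chimeras in every ensemble of six or more globally coupled rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a blinking chimera, the synchronous cluster of an ensemble of identical oscillators survives for a long time, breaks up, and is rebuilt with different members. Goldschmidt, Pikovsky and Politi found this regime numerically for seven Kuramoto–Sakaguchi oscillators with inertia, and did not see it in smaller ensembles. We prove that the same model has forever-blinking trajectories for every size $N\ge 6$, on an open set of parameters. Each epoch passes from a chaotic chimera with a contracting cluster to a regular one with an expanding cluster. The sufficiently long epoch lengths and the sequence of exchanges among three units can be prescribed freely. The proof rests on an explicit limit of the map from one phase slip to the next. For large $N$, this map also gives an open set of initial conditions on which successive epoch lengths are the digits of a continued fraction.

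> Identical rotators that all feel the same mean field can split into a synchronous cluster and a few isolated units. Simulations show that a member of the cluster may occasionally trade places with an isolated unit. Here this exchange is derived from the equations of motion. Near one special point of the parameter plane, the rotators overtake the cluster one at a time, and the order in which they do so follows an explicit rule. The rule shows how the cluster tightens, why it later opens, and how it closes again around a new member.

## I. Introduction

Chimera states, in which synchronous and asynchronous groups of identical oscillators coexist, were discovered by Kuramoto and Battogtokh [1] and are reviewed in Ref. [2]. The groups need not keep their membership. Goldschmidt, Pikovsky and Politi [3] simulated seven globally coupled rotators and observed long chaotic chimeras separated by brief reshufflings. Using transversal Lyapunov exponents, they explained this *blinking* as a cycle. A chaotic transient with a stable cluster ends in a regular motion, which destabilizes the cluster, and then a new chimera forms.

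Other kinds of chimera switching have been studied, mainly numerically, in three rotators [4], in small networks with inertia [5], under weak noise [6], and recently in three pendula [7]. Heteroclinic cycles between chimeras have been proved to exist in networks of several populations with nonpairwise coupling [8]. For three rotators, Ashwin and Bick [9] located the global bifurcations that organize such behavior by numerical continuation. We know of no proof of blinking in the model of Ref. [3], for any $N$.

We give one for all $N\ge6$, and show that the cycle proposed in Ref. [3] is realized by exact solutions. No noise or parameter mismatch is needed, and no step uses numerical computation. The main theorem is an existence theorem: it does not assert that these trajectories form an attractor.

Section II introduces the model, and Sec. III states the results. They are proved in Sec. IV and discussed in Sec. V.

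## II. The model

We consider $N=k+1\ge6$ rotators, numbered $0,\dots,k$:

$$
\alpha\ddot\phi_i+\dot\phi_i=\frac1N\sum_{j}\sin(\phi_j-\phi_i-\beta).\tag{1}
$$

Without inertia the system is integrable [10] and the units cannot overtake one another. With inertia, some of them may rotate relative to the rest, which produces weak chimeras [11] and solitary states [12].

We take $\beta$ slightly above $\pi/2$, so the coupling is weakly repulsive. Put $\varepsilon=(\alpha\sin\beta)^{-1/2}$ and $\mu=-\cot\beta$. After a rescaling of time,

$$
\phi_i''+\varepsilon\phi_i'=-\frac1N\sum_j\big[\cos(\phi_j-\phi_i)+\mu\sin(\phi_j-\phi_i)\big].\tag{2}
$$

We work with the differences $\psi_j=\phi_j-\phi_0$ and their velocities. Any set on which some units have equal phases and velocities is invariant. Throughout,

$$
p=\frac2N,\qquad \gamma=\frac{2}{N-2}\le\frac12,\qquad 1+\gamma=\frac1{1-p}.
$$

## III. Phenomenology

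### A. Unstable synchrony and phase slips

The synchronous state has two eigenvalues, $(-\varepsilon\pm\sqrt{\varepsilon^2+4\mu})/2$, each of multiplicity $k$. It is weakly unstable for small $\mu>0$. If one unit differs by $\theta$ from all the others, then

$$
\theta''+\varepsilon\theta'=\frac{N-2}{N}(1-\cos\theta)+\mu\sin\theta.\tag{3}
$$

At $\mu=0$ this rescales to the critically driven pendulum $\theta''+e\theta'=1-\cos\theta$. We use the following classical fact [13]. One orbit leaves the saddle-node $\theta=0$, and one orbit enters $\theta=2\pi$ from below along the strongly stable direction. They coincide for exactly one value $e=e_*$. The outgoing orbit passes above the incoming one for $e<e_*$, and below it for $e>e_*$.

Thus (3) has a *loop* at

$$
\mu=0,\qquad \varepsilon=\varepsilon_N=e_*\sqrt{(N-2)/N},
$$

that is, at $\beta=\pi/2$ and $\alpha=\alpha_N=\varepsilon_N^{-2}$. For $N=3$ this is point A of Ref. [9]. Our trajectories alternate between slow passages near synchrony and *slips*, in which one unit follows the loop and gains $2\pi$ on the others.

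### B. Blinking of a chaotic chimera

Call the $N-3$ units other than $1,2,3$ the *core*.

**Theorem 1.** *For every $N\ge6$ there are constants $C>0$ and $0<\lambda<1$, and a nonempty open set of parameters $(\alpha,\beta)$ accumulating at $(\alpha_N,\pi/2)$, with the following property. Choose any labels $j_1,j_2,\ldots\in\{1,2,3\}$ with $j_{i+1}\ne j_i$, and any integers $L_i\ge0$ and $\nu_i\ge C(L_i+1)$. Then (1) has a solution, with the core synchronous, that consists of consecutive epochs such that:*

1. *Epoch $i$ contains exactly $\nu_i$ slips. They are made by the two units of $\{1,2,3\}$ other than $j_i$, and neither unit slips three times in a row.*
2. *Unit $j_i$ belongs to the cluster. During the $l$-th passage and slip of the epoch, its distance from the core, in phase modulo $2\pi$ and in velocity, is at most*
$$
C\big(\lambda^{l}+\lambda^{\nu_i-l}\big).\tag{4}
$$
3. *Each of the slips number $2,4,\dots,2L_i$ can be assigned in advance to either isolated unit.*

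*At fixed parameters, the time between slips is bounded above and below by positive constants.*

In the notation of Ref. [3], each epoch is an $(N-2)$-1-1 chimera. Item 3 says that the isolated units move chaotically, with a full binary choice at every second slip. By (4), the cluster is tighter than any given threshold except during a bounded number of slips at each end of the epoch. So the reshuffling has bounded duration, however long the epochs are. By continuity, every finite part of such a solution is followed by an open set of initial conditions in the full phase space.

### C. Blinking of a solitary unit in large ensembles

At other parameters, a simpler kind of blinking occurs for most initial conditions in an open set.

**Theorem 2.** *Let $n\ge1$ and $\eta>0$. For every sufficiently large $N$ there are an open set of parameters, an open set $W$ of initial conditions in the full phase space, a coordinate $r:W\to(0,1)$, and an open set $E\subset(0,1)$ of length greater than $1-\eta$, such that the following holds. If*

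$$
r=\cfrac{1}{n_1+\cfrac1{n_2+\cdots}}\in E,
$$

*then unit 1 makes the first $n_1$ slips, unit 2 the next $n_2$, unit 1 the next $n_3$, and so on for $n$ epochs. During each slip, the other $N-1$ units stay within $\eta$ of unit 0.*

For uniformly distributed $r$, the probability that $n_i\ge l$ tends to $\log_2(1+1/l)$ as $i\to\infty$, by the Gauss–Kuzmin theorem [14]. In this limit the epoch lengths therefore have a heavy tail, unlike the exponential distribution measured in Ref. [3].

## IV. Quantifying the blinking

### A. Transversal stability along the loop

Along the loop, a small difference $\chi$ between two units of the cluster obeys

$$
\chi''+\varepsilon_N\chi'+\frac{\sin\theta}{N}\chi=0.\tag{5}
$$

**Lemma 1.** *If $\chi>0$ and $\chi'/\chi>-\varepsilon_N/2$ at some time, then $\chi$ tends to a positive limit and $\chi'\to0$.*

*Proof.* We first show that $e_*>1$. Take $e=1$.

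On the outgoing orbit, $q=\theta''/\theta'$ starts from zero and satisfies $q'=\sin\theta-q-q^2$. Hence $q\le(\sqrt5-1)/2$. Since $1-\cos\theta=(1+q)\theta'$, the velocity at $\theta=\pi$ is at least $\sqrt5-1>6/5$.

On the incoming orbit, write the velocity as $v(u)$ with $u=2\pi-\theta$. Then $dv/du=1-(1-\cos u)/v$. As long as $0<v\le6/5$ and $u\le\pi$, integration gives
$$
v\le u/6+(5/6)\sin u<1.12 .
$$
So the incoming orbit never reaches velocity $6/5$ on this interval. The outgoing orbit passes above it, and $e_*>1$.

For $N\ge6$ it follows that $\varepsilon_N^2/4>1/N$. Now $q=\chi'/\chi+\varepsilon_N/2$ satisfies
$$
q'=\varepsilon_N^2/4-q^2-N^{-1}\sin\theta ,
$$
so $q$ stays positive. Since $\sin\theta\to0$ exponentially, $q\to\varepsilon_N/2$ exponentially. The claim follows. ∎

### B. The slip map

Near synchrony we shall describe a state by *positions* $\xi_j\ge0$ relative to unit 0, with $\xi_0=0$. The unit $i$ with the largest position is the *leader*. For the $k$ other units put

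$$
r_j=\frac{\xi_j}{\xi_i},\qquad t_j=\frac{r_j}{1-r_j},
$$

$$
J(t)=\int_0^1u^{-p}\prod_{j\ne i}(1+t_ju)^{-p}\,du,\qquad h(t)=\Big(\frac{J(0)}{J(t)}\Big)^{1+\gamma}.
$$

**Proposition 1.** *Fix $B>0$ and a small $\delta>0$. There is an open set of parameters accumulating at $(\varepsilon_N,0)$, and for each of them a set $\mathcal D$ of states with continuous positions, such that the following holds. Suppose $X\in\mathcal D$ satisfies*

$$
r_j\le1-\delta\quad(j\neq i),\qquad \sum_{j\ne i}r_j\le\frac{N-2}2-\delta .\tag{6}
$$

*Then the flow carries $X$ to a state $R(X)\in\mathcal D$ that depends continuously on $X$. On the way the leader slips once, and the other units stay within $\delta$ of unit 0. Up to a common factor, the new positions are approximately*

$$
\xi_j^+=t_j\quad(j\ne i),\qquad \xi_i^+=\frac1k\Big(Bh(t)+\sum_{j\ne i}t_j\Big).\tag{7}
$$

*More precisely, zero positions stay zero, and every ratio of positive positions is given by (7) within a factor in $[1-\delta,1+\delta]$. On the way, unit $j\ne i$ stays within $Cr_j$ of unit 0 in phase and velocity, where $C$ does not depend on $X$ or on the parameters.*

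*Proof.* **Coordinates.** We use the reduction theorem [15]. Suppose an equilibrium has only central and stable eigenvalues. Then, for any finite smoothness, there are local coordinates depending on the parameters in which
$$
y'=F(y),\qquad \sigma'=A(y,\sigma)\sigma .
$$
Here $\sigma=0$ is a center manifold, and the sets $y=\text{const}$ are the strongly stable leaves. If the cutoff in the construction is permutation invariant, both objects are unique for the modified system. The coordinates are then equivariant.

At $(\varepsilon_N,0)$ we normalize them by $y_j=\psi_j+\psi_j'/\varepsilon_N$ to first order. By symmetry, unit $j$ coincides with unit 0 exactly when $y_j=\sigma_j=0$.

In variables $Y_j$ with zero sum, the only equivariant quadratic field, up to a factor, is $Y_j^2-N^{-1}\sum_lY_l^2$ (see, e.g., Ref. [16]). Expanding (2) therefore gives

$$
y_j'=\kappa\,y_j\Big(m+y_j-p\sum_l y_l+O(|y|^2)\Big),\tag{8}
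$$

with $\kappa\to1/(2\varepsilon_N)$ and $m\sim2\mu$.

Fix a small $b>0$. Below, $O(b)$ has constants depending only on $N$ and $\delta$. The symbol $o(1)$ refers to $(\varepsilon,\mu)\to(\varepsilon_N,0)$ with $\mu>0$ and $b$ fixed. Let unit 1 be the leader.

**The slip.** At $(\varepsilon_N,0)$, the point $X_*$ with $y=(b,0,\dots,0)$ and $\sigma=0$ lies on the loop. Choose $T$ so that its time-$T$ image is back in the chart, with $y=0$ and $|\sigma|<b$. For nearby parameters, let $y_*(\varepsilon,\mu)$ be the coordinate $y_1$ of this image.

Consider the derivative of the time-$T$ map at $X_*$, at $(\varepsilon_N,0)$, on vectors tangent to $\sigma=0$. By symmetry it multiplies each $y_j$, $j\ne1$, by the same number $M$.

This number is positive. The corresponding solution of (5) starts with $\chi=1+O(b)$ and $\chi'=O(b)$, so Lemma 1 applies. After time $T$ the variation of $y_j$ is constant, because $y=0$ and $DF(0)=0$ there. Hence $M=\lim\chi>0$.

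The combination $y_1-k^{-1}\sum_{j\ne1}y_j$ has zero variation at the image. Indeed, perturbations of the cluster with zero mean do not affect it, by symmetry. The remaining direction is tangent to the loop, whose end lies in $y=0$.

Now set
$$
\Lambda=Mb^{-\gamma}\big(mJ(0)\big)^{1+\gamma},\qquad \xi=y/\Lambda .
$$
For a large constant $K=K(N,B,\delta)$, define $\mathcal D$ by

$$
\xi_j\ge0,\qquad K^{-1}\le\max_j\xi_j\le K,\qquad|\sigma|\le2b,\qquad|\sigma_j|\le K\xi_j .
$$

**The passage near synchrony.** Write $y$ for $y_1$, and measure time $\tau$ in units of $1/\kappa$. Let $r_j,t_j$ now denote the current values, and $t_j^0$ the initial ones. From (8),

$$
(\log y)'=m+py\Big(\frac{N-2}2-\sum_{j\ne1}r_j\Big)+O(y^2),\qquad(\log t_j)'=-y+O(y^2).
$$

The second formula uses that $F_1-F_j$ vanishes on $y_1=y_j$. For small $b$, the $r_j$ decrease while $y\le b$, so (6) gives $y'\ge y(m+p\delta y/2)$. Thus $y$ reaches $b$, and $\int y^2d\tau=O(b)$ up to that moment.

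Put
$$
u=\exp\Big(-\int y\,d\tau\Big),\qquad Y=y\,u^{1-p}\prod_{j\ne1}(1+t_j)^{-p}.
$$
Then $t_j=t_j^0u\,(1+O(b))$, and differentiation gives

$$
Y'=(m+O(y^2))Y,\qquad Y\,d\tau=-u^{-p}\prod_{j\ne1}(1+t_j)^{-p}\,du .
$$

Consequently

$$
Y=(1+O(b))\Big[Y(0)+m\int_u^1v^{-p}\prod_{j\ne1}(1+t_j^0v)^{-p}dv\Big].
$$

Here $Y(0)\le K\Lambda=o(m)$, so $Y=O(m)$. At $y=b$ this forces $u=o(1)$, and hence $bu^{1-p}=mJ(t^0)(1+O(b)+o(1))$. Therefore, at the end of the passage,

$$
y_j=t_j^0\,b^{-\gamma}\big(mJ(t^0)\big)^{1+\gamma}\big(1+O(b)+o(1)\big),\qquad j\ne1.\tag{9}
$$

The passage lasts at least a constant times $1/m$, so at its end $\sigma$ is exponentially small in $1/m$. We also need a relative estimate. The field $\sigma_j'$ vanishes both on $\sigma=0$ and on $y_j=\sigma_j=0$. Hence

$$
|\sigma_j|'\le-c|\sigma_j|+C|\sigma|y_j
$$

with $c>0$ independent of $b$, while $(\log y_j)'\ge-Cb$. The ratio $|\sigma_j|/y_j$ is initially at most $K/\Lambda$. By these inequalities it is $o(1)$ at the end of the passage.

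**The return.** Define $R$ as this passage followed by the time-$T$ map. The time-$T$ map preserves $y_j=\sigma_j=0$. By the mean value theorem and the derivative computed above, for $j\ne1$,

$$
y_j^+=My_j(1+o(1)),\qquad|\sigma_j^+|\le Cy_j,\qquad y_1^+=y_*+\frac1k\sum_{j\ne1}y_j^++o(\Lambda).
$$

By (9), $y_j^+=(\Lambda/h)\,t_j^0\,(1+O(b)+o(1))$. If $y_*$ is close to $B\Lambda/k$ in ratio, we obtain (7) with common factor $1/h$. The accuracy $\delta$ is reached by taking first $b$ small, and then the parameters close to $(\varepsilon_N,0)$.

The new positions are bounded, and that of unit 1 is at least $B/(2k)$. So $R(X)\in\mathcal D$ if $K$ is large. The bounds on the distances from unit 0 follow from the decrease of $r_j$, the inequality for $\sigma_j$, and the boundedness of $T$. The duration is at least $T$, and it is bounded above at fixed parameters because $y'\ge my$.

**The parameters.** By Sec. III A, $y_*(\varepsilon,0)$ changes sign at $\varepsilon_N$. Since $\Lambda\to0$, for every small $\mu>0$ the equation $y_*=B\Lambda/k$ has a solution $\varepsilon$, which can be chosen to tend to $\varepsilon_N$. Small neighborhoods of these points form the required open set. ∎

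The integration above is a local counterpart of the Watanabe–Strogatz reduction [10]. The function $h$ is a hypergeometric mean in the sense of Carlson [17]. We need only its elementary properties.

Put $\ell_j=1+t_j$. The substitution $u=v/(1+v)$ gives

$$
J=\int_0^\infty v^{-p}\prod_{j\ne i}(1+\ell_jv)^{-p}dv .
$$

So $h=\hat h(\ell)$, where $\hat h$ is increasing and homogeneous of degree one. The weights $\pi_j=\partial\log\hat h/\partial\log\ell_j$ are positive and sum to one. They are ordered like the $\ell_j$, since $\pi_j$ is $\gamma$ times the average of $\ell_jv/(1+\ell_jv)$ with respect to the integrand. The arithmetic–geometric mean inequality in the integrand gives

$$
1\le h\le1+\frac1k\sum_{j\ne i}t_j .\tag{10}
$$

If only two arguments $t\ge s$ can be nonzero, then

$$
(1+t)^{1/k}\le h(t,s)\le\big[(1+t)(1+s)\big]^\gamma .\tag{11}
$$

The lower bound holds because the largest weight is at least $1/k$. The upper bound follows from the first formula for $J$. Finally, $h(t,0)/t$ has a negative derivative, since each weight is less than one.

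### C. The regular regime and the loss of the cluster

From now until the end of Sec. IV E, the core is synchronous. Normalize the leader's position to 1. Of the other two units, the *partner* is at $r$ and the *inner unit* is at $z\le r$. For $N\ge6$, condition (6) reduces to $r\le1-\delta$.

Put $t=r/(1-r)$, $s=z/(1-z)$ and $H=Bh(t,s)$. After the slip, the old leader, the partner and the inner unit are at $(H+t+s)/k$, $t$ and $s$. The ratio of the first two positions is

$$
G(r,z)=\frac1k\Big(1+\frac{H+s}{t}\Big).
$$

If $G<1$, the partner becomes the leader, and

$$
r^+=G(r,z),\qquad z^+=\frac st=\frac{z(1-r)}{r(1-z)}.\tag{12}
$$

We call this an *alternation*. If $G>1$, the same unit leads again.

In this subsection we study the limiting map (12) at

$$
B=B_*=1/h\big(\tfrac1{k-1},0\big)<1 .
$$

At this value, $f(r)=G(r,0)$ decreases from $1$ to $1/k$ on the interval $(1/k,1)$. Put $\rho=k^{-1/2}$.

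**Lemma 2.** *The map $f$ has a fixed point $P\in(\rho,1/2)$ with $|f'(P)|<1$. It attracts every compact subset of $(1/k,1)$ uniformly.*

*Proof.* Let $\Omega$ be the complex plane with the rays $(-\infty,1/k]$ and $[1,\infty)$ removed. If $\operatorname{Im}r>0$, then $\vartheta=\arg t\in(0,\pi)$. The integral defining $J$ has argument in $(-p\vartheta,0)$, so $\arg h\in(0,\gamma\vartheta)$ and $\operatorname{Im}(h/t)<0$.

Thus $f$ extends to a holomorphic map $\Omega\to\Omega$ that exchanges the half-planes. If it were an automorphism, it would be a Möbius map. Then $h/t$ would be a Möbius function with a pole at $0$ and a zero at $\infty$, so $h$ would be constant. This contradicts (11).

The decreasing function $f$ has a real fixed point $P$. As $\Omega$ is simply connected, the Schwarz lemma gives $|f'(P)|<1$ and locally uniform convergence to $P$.

Finally, $kP^2=P+(1-P)H$. We have $H>1$ because $P>1/k$. Together with (10), this gives $1<kP^2\le1+P/k$. For $k\ge5$ it follows that $\rho<P<1/2$. ∎

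Near $(P,0)$ the isolated units alternate regularly. Each slip multiplies $z$ by about $(1-P)/P>1$, so the cluster is transversally unstable. The next lemma follows its break-up into the nonlinear range.

**Lemma 3.** *Consider an orbit of (12) with $r_n\ge\rho$ and $0<z_n<r_n<1$ for $n=0,1$. Then it reaches a first state with $z_n\ge r_n$, after a number of steps bounded in terms of a positive lower bound on $r_1z_1$. Up to and including that state, for $n\geq1$,*

$$
r_n<3/4,\qquad\max(r_n,z_n)\ge\rho .
$$

*Proof.* Put $w=(1-r)s=rz^+$. Then

$$
k\,r\,r^+=Q(r,w):=r+w+B_*\,\hat h(1-r,\dots,1-r,\;1,\;1-r+w).\tag{13}
$$

The function $Q$ increases with $w$, and $Q/r$ decreases with $r$. By (10),

$$
Q\le1+w+\frac{r+w}k,\qquad k\,r^+\le\frac1r+\frac1k+\Big(1+\frac1k\Big)z^+.\tag{14}
$$

In particular, $r\ge\rho$ and $z\le r$ imply $r^+\le(\sqrt k+1+2/k)/k<3/4$.

Suppose that the states $n-1$ and $n$ satisfy $r\ge\rho$ and $z<r$.

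*Growth of $w$.* From $(r_{n-1}-\rho)(r_n-\rho)\ge0$ and (13) we get $r_{n-1}+r_n\le\rho+\rho Q(r_{n-1},w_{n-1})$. By (14), and since $\rho(1+1/k)<1$,

$$
r_{n-1}+r_n-w_{n-1}\le\rho(2+1/k)<0.99 .
$$

Therefore

$$
\frac{w_n}{w_{n-1}}=\frac{1-r_n}{r_{n-1}-w_{n-1}}\ge1.01.\tag{15}
$$

*The lower bound.* Suppose, for a contradiction, that $r_{n+1}<\rho$ and $z_{n+1}<\rho$. If $r_n\le r_{n-1}$, then (15) and the monotonicity of $Q/r$ give $r_{n+1}\ge r_n\ge\rho$. So we may assume $r_n>r_{n-1}$.

The inequality $z_{n+1}<\rho$ means $s_n<\rho t_n$, that is, $z_n<Z(r_n)$ with
$$
Z(r)=\frac{\rho r}{1-r+\rho r}.
$$
By (14), $kr_n\le\sqrt k+1/k+(1+1/k)Z(r_n)$. This inequality fails at the following points:

- at $r=1$, for every $k\ge5$;
- at $r=3/5$ for $k=5$, where the two sides are $3$ and less than $2.92$;
- at $r=1/2$ for $k=6$, where they are $3$ and less than $2.96$;
- at $r=1/2$ for $k>6$, because $k/2-\sqrt k$ increases with $k$ and the remaining terms decrease.

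Since $Z$ is convex, it also fails between these points and $r=1$. Hence $t_n\le3/2$ for $k=5$, and $t_n\le1$ for $k\ge6$.

We claim that $Q(r,w_n)$ is nondecreasing for $r_{n-1}\le r\le r_n$. On this segment $t\le t_n$ and $s\le\rho t_n$. Also $s<t$, because $w_n<\rho\le r$. Let $\pi_t,\pi_s$ be the weights of the entries $1+t$ and $1+s$. Their ordering gives $\pi_t\ge1/k$ and $\pi_s\ge(1-\pi_t)/(k-1)$. By homogeneity,

$$
\partial_rQ=1-B_*\Phi,\qquad\Phi=h\,(1-\pi_t-z\pi_s)\le\frac{(k+t+s)(k-1-z)}{k^2}.
$$

Using $s=z+sz$, the numerator equals

$$
k(k-1)+(k-1)t+z\big[(k-2)s-1-t\big].
$$

For $k\ge6$ we have $t\le1$ and $z\le s\le\rho$, so it is at most $k^2$. For $k=5$ it increases with $t$, and is therefore at most $26+z(3s-5/2)\le26$, since $s<0.68$. In both cases $\Phi\le1+k^{-2}$. By (11),
$$
1/B_*\ge\big(k/(k-1)\big)^{1/k}\ge1+k^{-2}.
$$
Thus $\partial_rQ\ge0$, as claimed.

It follows that
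$$
\frac{r_{n+1}}{r_{n-1}}=\frac{Q(r_n,w_n)}{Q(r_{n-1},w_{n-1})}\ge1,
$$
which is the desired contradiction. So either $z_{n+1}\ge r_{n+1}$, or the induction continues. It must stop after boundedly many steps, by (15) and $w<1$. ∎

### D. The chaotic chimera

We now return to the true map $R$, with $B$ slightly larger than $B_*$. Put $x=r-1/k$, and define $d>0$ by $G(1/k+d,0)=1$. Then $d\to0$ as $B\downarrow B_*$.

The constants are chosen in a fixed order. First come the small numbers $x_0,a,\zeta,\omega$ introduced below, which depend only on $N$. Then $d$ is taken small, and finally $\delta$ is taken much smaller than $d^2$.

Consider the strip $|x|\le x_0$, $0<z\le ad$. Let $g$ be the true ratio of the positions of the old leader and its partner after one slip. Put $c=-f'(1/k)>0$. For small $x_0$ and $a$,

$$
|g-1+c(x-d)|\le\frac c4|x-d|+\frac{cd}8.\tag{16}
$$

So the two isolated units are then nearly tied. If $\min(g,1/g)\le1-\delta$, a second slip is defined. It is made by the same unit if $g>1$, and by the other if $g<1$. We call the two slips a *cycle*, of repeating or alternating type respectively.

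At the second slip, $t$ is comparable to $|g-1|^{-1}$ and $s=O(z)$. The unit that does not make this slip becomes the leader. The values at the end of the cycle are

$$
\tilde x=\frac{H+s}{kt}+O(\delta),\qquad\tilde z\le C|g-1|\,z.\tag{17}
$$

By (11), $H\to\infty$ and $H/t=O(t^{-1/2})$ as $t\to\infty$. Equations (16) and (17) therefore give:

- **(a)** If $x\le d/2$, then $g\ge1+cd/4$. If $x\ge2d$, then $g\le1-cx/4$.
- **(b)** If $\min(g,1/g)=1-\delta$, then $\tilde x<d/2$.
- **(c)** If $x=d/2$ or $2d\le x\le x_0$, then $\tilde x>2\max(x,d)$.
- **(d)** In every cycle, $\tilde z\le z/2$ and $\tilde x\le x_1$, where $x_1=O(x_0^{1/2})$ is small.

In addition, every slip multiplies $z$ by at least $\delta^2$.

We use stretching along paths, as in the theory of topological horseshoes [18]. A *spanning path* is a path in $\mathcal D$, with fixed labels of the three units, that lies in
$$
d/2\le x\le2d,\qquad0<z\le ad
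$$
and joins $x=d/2$ to $x=2d$.

**Lemma 4.** *For either type of cycle, every spanning path has a subpath whose points perform that cycle and whose image under $R^2$ is a spanning path.*

*Proof.* Start at the end $x=d/2$ for the repeating type, or at $x=2d$ for the alternating type. Move until $\min(g,1/g)$ first equals $1-\delta$, which happens by (a). By (b) and (c), $\tilde x$ runs from above $2d$ to below $d/2$ on this piece. Choose a subpath on which it spans $[d/2,2d]$. The bound on $z$ follows from (d). ∎

Thus every sequence of cycle types occurs, while the cluster contracts by a factor of at least two per cycle. This is the chaotic chimera.

### E. Destruction and re-formation

**Leaving the chaotic state.** Take a spanning path, parametrized from its end $x=2d$. Follow each point through alternating cycles as long as $x\le2d$ and $g<1-\delta$. Call the point *escaping* if this process ends with $x>2d$.

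By (a) and (c), escaping is an open condition, the first endpoint escapes, and the last does not. Let $X_\infty$ be the first nonescaping point.

The point $X_\infty$ performs alternating cycles with $x<2d$ forever. Otherwise it would reach $g\ge1-\delta$, with equality by continuity from its escaping neighbors. By (b), those neighbors would land at $x<d/2$ after the next cycle. By (a) they would then fail to escape, a contradiction.

**The route of an escaping orbit.** Choose a box
$$
U=\{|r-P|\le\zeta',\ 0<z\le\zeta\},\qquad P-\zeta'>\rho .
$$
By Lemma 2, it can be chosen so that (12) maps its $r$-range strictly into itself and multiplies $z$ by a factor bounded below by a number greater than one. Both properties persist for $R$ when $d$ and $\delta$ are small.

An escaping orbit makes only alternations, and passes through four stages.

1. By (c) and (d), $x$ at least doubles and $z$ at least halves in each cycle, until $x_0<x\le x_1$.
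2. By Lemma 2 and continuity, the orbit enters $U$ within a number of slips independent of $d$ and $\delta$. At that time $z=O(d)$.
3. In $U$, the coordinate $z$ grows geometrically until it exceeds $\zeta$.
4. Within a bounded number of further slips the orbit *crosses*, meaning that $z\ge r$.

To justify the last stage, note that

$$
1-z^+=\frac{r-z}{r(1-z)}.\tag{18}
$$

By (14) and (18), we can fix $\omega<1/(2k)$ so small that every state with

$$
\rho-\omega\le r\le4/5,\qquad0\le r-z\le\omega\tag{19}
$$

is mapped by $R$ to one with $z>9/10$ and $r\le4/5$. Such a state crosses at the next slip.

Now compare the true orbit, from its last state in $U$, with the limiting orbit at $B_*$. Lemma 3 applies to the latter and bounds the number of steps uniformly, so the two orbits stay close. When the limiting orbit crosses, the true one either has crossed or satisfies (19). This proves stage 4. It also shows that in this stage $\rho-\omega\le r\le4/5$ before the crossing.

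**Selecting the epoch length.** For an escaping point, let

$$
\Theta=\sum_l\min\Big(1,\frac{r_l-z_l}{\omega}\Big),
$$

where the sum runs over the states $l=0,1,\dots$ before the crossing. A term smaller than one must be the last term, by (19). Hence $\Theta$ is continuous. Moreover, $n<\Theta<n+1$ implies $r_n-z_n=\omega(\Theta-n)$.

As we approach $X_\infty$, we have $\Theta\to\infty$. At the first endpoint, stages 1–4 give $\Theta\le C(1+|\log z_0|)$. So for every integer $n$ above this bound there is a subpath whose image under $R^n$ lies in (19) and joins $r-z=\omega$ to $r-z=0$.

**The new chimera.** Apply one more slip to this image. The old partner now leads, and the old inner unit is close behind it. The unit that has just slipped is third, at relative position at most $4/5$.

By (18), the ratio of the first two positions runs from at most $1-\omega+O(\delta)$ to at least $1-\delta$. Stop the path where this ratio first equals $1-\delta$, and apply another slip. The old inner unit becomes the leader, and the old partner remains its partner. The third unit becomes the new inner unit. Their coordinates are

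$$
x=\frac{H+s}{kt}+O(\delta),\qquad z=\frac st\,(1+O(\delta)),\qquad\frac1{2k}\le s\le4 .
$$

At one end of the path $t\le2/\omega$, so $x>2d$. At the other end $t=(1-\delta)/\delta$, so $x<d/2$. Choose a subpath that spans $d/2\le x\le2d$.

On this subpath $H/t\le3kd$. Hence $t\to\infty$ as $d\to0$, and so $H\to\infty$ by (11). This gives $z=O(d/H)\le ad$ for small $d$. Also $z\ge\delta^2$, since $t\le1/\delta$. We have obtained a spanning path with a new inner unit, namely the unit that was leading at step $n$.

**Proof of Theorem 1.** Start with a spanning path on which $z=\delta^2$, $\sigma=0$, and the inner unit is $j_1$. To construct epoch $i$, apply Lemma 4 $L_i+1$ times, and then the construction above with

$$
n=\nu_i-2(L_i+1)-2 .
$$

After the cycles we have $z\ge\delta^{4L_i+6}$. This value of $n$ is therefore allowed if the constant in $\nu_i\ge C(L_i+1)$ is large enough.

The first $L_i$ cycles realize the choices in item 3. The last cycle determines which isolated unit leads afterwards. All later slips of the epoch alternate, so we can use this cycle to make $j_{i+1}$ the leader at step $n$. The epoch ends with a spanning path whose inner unit is $j_{i+1}$ and on which $z\ge\delta^2$, so the construction can be repeated.

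We obtain nested nonempty compact subpaths of the initial path. Any point of their intersection has the prescribed itinerary.

Each cycle begins with the unit that did not make the preceding slip, so no unit slips three times in a row. During the cycles, $z$ decreases geometrically. In $U$ it grows geometrically, and the remaining stages have bounded length. Hence $z_l\le C(\lambda^l+\lambda^{\nu_i-l})$ for some $\lambda<1$. The last estimate of Proposition 1 turns this into (4), and its proof gives the bounds on the time between slips. ∎

### F. Large ensembles

**Proof of Theorem 2.** Use Proposition 1 in the full phase space, with $B=k$. Let $W$ be the interior of the set of states in $\mathcal D$ with

$$
1<\xi_1<2,\qquad0<\xi_2<\xi_1,\qquad0<\xi_j<\zeta\xi_1\quad(j\ge3),
$$

where $\zeta$ is a new small constant. Put $r=\xi_2/\xi_1$.

By (7) and (10), the leader lands at a position in $[1,1+2\bar t\,]$, where $\bar t=k^{-1}\sum t_j$. If $\bar t$ is replaced by zero, units 1 and 2 follow the rule

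$$
(1,r)\mapsto\big(1,\;r/(1-r)\big).
$$

This rule subtracts one from $1/r$. If $1/r$ is not an integer, the leader slips $\lfloor1/r\rfloor$ times. Its partner then takes over, with ratio $1/r-\lfloor1/r\rfloor$. This is the continued-fraction algorithm.

Choose $E$ as a finite union of open intervals, of total length greater than $1-\eta$, whose closures lie inside the intervals on which $n_1,\dots,n_n$ are constant. For $r\in E$, the first $n$ epochs of the limiting rule contain boundedly many slips. During them the ratio stays uniformly away from $0$ and $1$.

Over these slips the remaining units have $r_j=O(\zeta)$, and $\bar t=O(1/k+\zeta)$, with constants depending only on $E$ and $n$. Take $k$ large, and then $\zeta$ and $\delta<\eta$ small. Condition (6) holds at every step, and by continuity the true map selects the same sequence of leaders. ∎

## V. Discussion and conclusions

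We have proved that the rotator model (1) has blinking chimeras for every $N\ge6$. This includes $N=6$, one fewer than the smallest ensemble in which Ref. [3] observed them. The solutions follow the cycle suggested there. Chaotic slipping contracts the cluster, regular alternation expands it, and a near tie between an isolated unit and the departing member rebuilds it with a new composition. Both the exchanges and the long epoch lengths can be prescribed, while the reshuffling time stays bounded.

The results have definite limits. Our parameters lie near $(\alpha_N,\pi/2)$, not at the values $\alpha=10$, $\beta=0.53\pi$ of Ref. [3]. The chimeras of Theorem 1 have two isolated units, and three units take part in the exchange. We do not prove that infinite blinking occurs for a set of initial conditions of positive measure. Theorem 2 concerns an open set, but only a prescribed finite number of epochs. The obstacle in both cases is that a trajectory may come so close to a tie that two units slip together, and Proposition 1 does not cover that event. We also make no claim that six is the smallest possible size.
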